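\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=black,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title[A short proof of the superexponential estimate]
{A short proof of the superexponential estimate\\ for the square function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the inequality of Ivanisvili and Treil
\[
\E\exp\Bigl(f-\frac{(Sf)^2}{4\alpha}\Bigr)\le \exp(\E f),
\]
in which $S$ is the classical square function of an $\alpha$-homogeneous
filtration. The constant is theirs, every $0<\alpha\le1/2$ is allowed, and $f$
is only assumed to be integrable.

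The difficulty lies in a single step of the martingale. The original proof
reduces this step to a two-point distribution by successive rearrangements, and
then studies a function of one variable. We apply the Lagrange multiplier rule
once, to all the variables together. What remains is a two-line estimate, and
there are no cases to consider.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Setup}
Let $(\cX,\cF)$ carry a probability measure. We write $|A|$ for the measure of a
set $A$, $\E f$ for the integral of $f$, and $\langle f\rangle_A$ for its
average over $A$. All functions are real-valued.

Let $\cD_0=\{\cX\},\cD_1,\cD_2,\dots$ be successively finer partitions of $\cX$
into measurable sets, called \emph{cubes}. Let $\cF_n$ be the $\sigma$-algebra
generated by $\cD_n$, and suppose that these $\sigma$-algebras together generate
$\cF$. The \emph{children} of $Q\in\cD_n$ are the cubes of $\cD_{n+1}$ contained
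in $Q$. Given $0<\alpha\le1/2$, the filtration $(\cF_n)$ is called
\emph{$\alpha$-homogeneous} if every child of every cube $Q$ has measure at
least $\alpha|Q|$. Each $\cD_n$ is then finite. For the dyadic cubes of
$[0,1)^d$ one has $\alpha=2^{-d}$.

\subsection{The square function}
For $f\in L^1$ let $f_n$ be the function equal to $\langle f\rangle_Q$ on each
$Q\in\cD_n$. Thus $f_0=\E f$, and $f_n\to f$ almost everywhere by the martingale
convergence theorem. The classical square function is
\[
Sf:=\Bigl(\sum_{n\ge0}(\Delta_nf)^2\Bigr)^{1/2},
\qquad \Delta_nf:=f_{n+1}-f_n .
\]

\subsection{Known superexponential estimates}
Chang, Wilson and Wolff \cite[Theorem 3.1]{CWW} proved that $f$ has Gaussian
tails if a larger square function is bounded, namely the one in which
$|\Delta_nf|$ is replaced by its maximum over each cube of $\cD_n$. Their
argument, suggested by H.~Rubin, uses an exponential supermartingale. Sharp
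moment estimates for that square function are given in \cite{K}.

Ivanisvili and Treil \cite{IT} obtained Gaussian tails from the boundedness of
$Sf$ itself. For an $\alpha$-homogeneous filtration they showed that
\begin{equation}\label{e:tail}
|\{f-\E f>\lambda\}|\le e^{-\alpha\lambda^2/\|Sf\|_\infty^2},
\qquad \lambda>0,
\end{equation}
and that the factor $\alpha$ is asymptotically optimal as $\alpha\to0$. Without
homogeneity the tails are in general only exponential, see \cite{SVZZ}.
Estimates like \eqref{e:tail} can also be derived from weighted inequalities
\cite[Section 5]{IT} or, in a more general setting, from stopping time
arguments \cite[Theorem A]{LPW}, but these methods do not give the constant in
\eqref{e:tail}. The only earlier proof we know of that gives this constant is
the one in \cite[Section 3]{IT}, and our purpose is to simplify it.
Section~\ref{s:comparison} says which ideas we take from that proof and which
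of its steps become unnecessary.

\section{Main results}

The following is the main theorem of \cite{IT} (Theorem 2.1 there). We omit the
hypothesis $Sf\in L^\infty$, with the convention $e^{-\infty}=0$.

\begin{theorem}[Ivanisvili--Treil]\label{t:main}
If the filtration is $\alpha$-homogeneous, $0<\alpha\le1/2$, then every
$f\in L^1$ satisfies
\begin{equation}\label{e:main}
\E\exp\Bigl(f-\frac{(Sf)^2}{4\alpha}\Bigr)\le\exp(\E f).
\end{equation}
\end{theorem}

The proof also yields the distribution inequality, in the following maximal
form.

\begin{theorem}\label{t:tail}
In the same setting, for all $\lambda,\tau>0$,
\[
\Bigl|\Bigl\{\sup_{n\ge0} f_n-\E f\ge\lambda,\ Sf\le\tau\Bigr\}\Bigr|
\le e^{-\alpha\lambda^2/\tau^2}.
\]
\end{theorem}

Since $f\le\sup_nf_n$ almost everywhere, the choice $\tau=\|Sf\|_\infty$ gives
\eqref{e:tail}. Applied to $f$ and to $-f$, it gives the estimate for the
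maximal function in \cite[Theorem 2.4]{IT}.

\section{Proof of the superexponential estimates}

\subsection{Proof of Theorem \ref{t:main}}
Put
\[
M_n:=\exp\Bigl(f_n-\frac1{4\alpha}\sum_{k<n}(\Delta_kf)^2\Bigr).
\]
Then $M_0=\exp(\E f)$, and $M_n$ tends almost everywhere to the integrand in
\eqref{e:main}. By Fatou's lemma it suffices to show that $(M_n)$ is a
supermartingale.

Let $Q\in\cD_n$ have children $Q_1,\dots,Q_m$, and put $p_j:=|Q_j|/|Q|$. Write
the value of $\Delta_nf$ on $Q_j$ as $c_j=2\alpha(1-x_j)$. Since
$\sum_j p_jc_j=0$, we have $\sum_j p_jx_j=1$. Moreover
$c_j-c_j^2/(4\alpha)=\alpha(1-x_j^2)$, so
\[
\langle M_{n+1}/M_n\rangle_Q=e^{\alpha}\sum_jp_je^{-\alpha x_j^2}.
\]
As $M_n$ is constant on $Q$, the next lemma completes the proof.

\begin{lemma}\label{l:main}
Let $0<\alpha\le1/2$, and let $p_1,\dots,p_m\ge\alpha$ have sum $1$. Then on the
hyperplane $H:=\{x\in\R^m:\sum_jp_jx_j=1\}$,
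\[
F(x):=\sum_jp_je^{-\alpha x_j^2}\le e^{-\alpha}.
\]
\end{lemma}

\begin{proof}
If $x\in H$, then $\sum_kp_k|x_k|\ge1$, so replacing each $x_j$ by
$|x_j|/\sum_kp_k|x_k|$ does not decrease $F$. The new point lies in the compact
set $H\cap[0,\infty)^m$. Hence $F$ attains its maximum over $H$.

Let $x$ be a maximum point, $a:=\min_jx_j\le1$ and $b:=\max_jx_j\ge1$. By the
Lagrange multiplier rule, $x_je^{-\alpha x_j^2}$ does not depend on $j$. So all
the $x_j$ are positive, $e^{-\alpha x_j^2}=e^{-\alpha a^2}a/x_j$, and
\begin{equation}\label{e:lagrange}
e^{\alpha a^2}F(x)=\sum_jp_j\frac a{x_j}
=1-\sum_jp_j\frac{x_j-a}{x_j}\le1-\frac{1-a}{b}.
\end{equation}

Put $s:=\alpha(1-a^2)\in[0,1/2]$. The value $b$ has weight at least $\alpha$, so
$\alpha b+(1-\alpha)a\le1$. Using this, then $\alpha\le1/2$, and then
$a\le(1+a)/2$, we get
\begin{equation}\label{e:algebra}
\alpha(1+a)b\le1+\alpha a-(1-\alpha)a^2\le1+\alpha a(1-a)\le1+\frac s2 .
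\end{equation}
Therefore
\begin{equation}\label{e:scalar}
1-\frac{1-a}b=1-\frac{s}{\alpha(1+a)b}\le\frac{1-s/2}{1+s/2}\le e^{-s},
\end{equation}
where the last step is the standard bound
$e^s\le1+\sum_{k\ge1}s^k/2^{k-1}=\frac{1+s/2}{1-s/2}$. Together,
\eqref{e:lagrange} and \eqref{e:scalar} give
$F(x)\le e^{-\alpha a^2-s}=e^{-\alpha}$.
\end{proof}

\subsection{Proof of Theorem \ref{t:tail}}
This is the usual deduction from an exponential supermartingale, as in
\cite{dlP}. Let $t:=2\alpha\lambda/\tau^2$, and form $(M_n)$ as above from the
function $t(f-\E f)$. It is a positive supermartingale with $M_0=1$, so Ville's
maximal inequality \cite{V} gives $|\{\sup_nM_n\ge r\}|\le1/r$ for all $r>0$. It
remains to note that on the set in Theorem~\ref{t:tail}
\[
\sup_nM_n\ge\exp\Bigl(t\lambda-\frac{t^2\tau^2}{4\alpha}\Bigr)
=e^{\alpha\lambda^2/\tau^2}.
\]
This proves the theorem. \qed

\subsection{Comparison with the proof from \cite{IT}}\label{s:comparison}
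Lemma~\ref{l:main} is equivalent to \cite[Lemma 3.1]{IT}, and the reduction to
it is the same as in that paper, apart from the use of Fatou's lemma. There the
lemma is proved in two stages.

In the first stage the line is divided into three intervals, on each of which
$e^{c-c^2/(4\alpha)}$ is convex or concave. The points $c_j$ are moved within
and between these intervals until at most two values remain. Three cases
result, and in the last one a further rearrangement is used to make one of the
weights equal to $\alpha$.

The second stage, \cite[Proposition 3.2]{IT}, estimates the resulting function
of one variable at its endpoints and at its critical points. At a critical
point this leads to the inequality between the two ends of \eqref{e:scalar},
with $b=a+(1-a)/\alpha$. That inequality is proved by a cubic Taylor bound, an
estimate of a square root, and a convexity argument for a polynomial in two
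variables.

We have borrowed two devices from the treatment of the two-point case in
\cite{IT}: the substitution $c=2\alpha(1-x)$, and the use of the critical point
equation to eliminate an exponential. The new observation is that the second
device works before any reduction has been made. In $m$ variables it removes
all the exponentials but one, and then the trivial bound $x_j\le b$ in
\eqref{e:lagrange} does the work of the whole first stage. There are no
endpoints to examine, because the maximum is taken over a full hyperplane.
Finally, the two lines \eqref{e:algebra} and \eqref{e:scalar} replace the
polynomial analysis.

\begin{thebibliography}{9}

\bibitem{CWW}
S.-Y.~A. Chang, J.~M. Wilson and T.~H. Wolff,
\emph{Some weighted norm inequalities concerning the Schr\"odinger operators},
Comment. Math. Helv. \textbf{60} (1985), 217--246.

\bibitem{dlP}
V.~H. de la Pe\~na,
\emph{A general class of exponential inequalities for martingales and ratios},
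Ann. Probab. \textbf{27} (1999), 537--564.

\bibitem{IT}
P.~Ivanisvili and S.~Treil,
\emph{Superexponential estimates and weighted lower bounds for the square
function}, Trans. Amer. Math. Soc. \textbf{372} (2019); arXiv:1711.07084.
Statements are cited by their numbers in the arXiv version.

\bibitem{K}
G.~A. Karagulyan,
\emph{On the best constants in Khintchine type inequalities for martingales},
arXiv:2401.16153.

\bibitem{LPW}
J.~Li, J.~Pipher and L.~Wu,
\emph{Chernoff--Hoeffding inequalities, almost orthogonality and bounded
multi-parameter square functions}, arXiv:2611.39239.

\bibitem{SVZZ}
D.~Stolyarov, V.~Vasyunin, P.~Zatitskiy and I.~Zlotnikov,
\emph{Sharp moment estimates for martingales with uniformly bounded square
functions}, arXiv:2102.11568.

\bibitem{V}
J.~Ville,
\emph{\'Etude critique de la notion de collectif},
Gauthier-Villars, Paris, 1939.

\end{thebibliography}
\end{document}
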